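\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\def\q{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\title{Bipartite Ramsey numbers of cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bipartite Ramsey number $br(H_1,H_2)$ is the least $N$ for which every red/blue-edge-coloring of $K_{N,N}$ has a blue $H_1$ or a red $H_2$. Yan and Peng proved that, for $n\ge m\ge 5$, the number $br(C_{2n},C_{2m})$ equals $n+m-1$ if $n>m$ and $2m$ if $n=m$. We give a short proof of their theorem. Its only tool is an elementary lemma on inserting a vertex into a path or a cycle. It assumes no theorem on long cycles and no previously determined Ramsey number.
\end{abstract}

\section{Introduction}

For bipartite graphs $H_1$ and $H_2$, let $br(H_1,H_2)$ be the least $N$ for which every red/blue-edge-coloring of $K_{N,N}$ has a blue $H_1$ or a red $H_2$. For paths, these numbers were found by Gy\'arf\'as and Lehel \cite{GL} and by Faudree and Schelp \cite{FS}. For the cycle $C_{2n}$ on $2n$ vertices, a result of Shen, Lin and Liu \cite{SLL} gives $br(C_{2n},C_{2n})=(2+o(1))n$. Balogh, Kostochka, Lavrov and Liu \cite{BKLL} obtained the exact value for large $n$ by means of the Regularity Lemma. With three colors, Buci\'c, Letzter and Sudakov \cite{BLS} found the asymptotic value, and a recent preprint of Ai and Yin \cite{AY} gives the exact value for large $n$.

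The numbers $br(C_{2n},C_{2m})$ with $m\le 4$ are known from the work of Beineke and Schwenk \cite{BS}, Zhang and Sun \cite{ZS}, Zhang, Sun and Wu \cite{ZSW}, and Gholami and Rowshan \cite{GR}. It was conjectured in \cite{ZSW,GR} that the following colorings are optimal in all other cases.

\medskip

{\em The lower bound} (Zhang-Sun-Wu \cite{ZSW}). In $K_{n+m-2,n+m-2}$, choose $m-1$ vertices of one part. Make the edges at these vertices red and all other edges blue. In that part, a red cycle has at most $m-1$ vertices and a blue cycle has at most $n-1$. Hence $br(C_{2n},C_{2m})\ge n+m-1$.

For $n=m$, take parts $X_1\cup X_2\cup\{x\}$ and $Y_1\cup Y_2\cup\{y\}$, where each $X_i$ and each $Y_i$ has $m-1$ vertices. The red edges are those between $X_i$ and $Y_i$ for $i=1,2$ and those at $x$. The others are blue. Every red cycle lies in some $X_i\cup Y_i\cup\{x\}$, and every blue cycle lies in some $X_i\cup Y_{3-i}\cup\{y\}$. These sets have $2m-1$ vertices, so $br(C_{2m},C_{2m})\ge 2m$.
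\q

Yan and Peng settled the conjecture.

\begin{theo}[\cite{YP}]\label{main}
For all $n,m\ge5$,
$$br(C_{2n},C_{2m})=\begin{cases} n+m-1 & \text{if } n\ne m,\\ 2m & \text{if } n=m.\end{cases}$$
\end{theo}

Theirs is the only proof of the full statement that we know of. It obtains a blue $C_{2n-2}$ by induction, shows that this is a longest blue cycle, excludes a blue $K_{n-1,n-1}$, and then analyzes how a large blue component outside the cycle is attached to it. It relies on theorems of Moon and Moser and of Jackson, a bipancyclicity theorem of Hu, an edge bound of Li and Ning, and the values of $br(C_8,C_{2n})$; see \cite{YP} for these results.

We keep two ideas of \cite{YP}: starting from a blue $C_{2n-2}$, and joining two red paths by two disjoint edges. But we never need the blue cycle to be longest, because every modification that we make to it increases its length by exactly two. This removes the edge estimates, the exclusion of $K_{n-1,n-1}$ and the analysis of components. Our induction also starts at $n=m$, so the values for $m\le 4$ are not needed. Section \ref{sec2} contains the proof of Theorem \ref{main} apart from this initial case, which is proved in Section \ref{sec3}.

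\medskip

{\bf Notations.} We write $H(U,W)$ for a bipartite graph with parts $U$ and $W$, and $N(v)$ for the neighborhood of a vertex $v$. If $A$ and $B$ lie in different parts, then $(A,B)$ is the subgraph formed by the edges between them. A {\em chain} in $H(U,W)$ is a path or a cycle written as
$$P=u_0w_1u_1\cdots w_su_s,\qquad s\ge1,\quad u_i\in U,\quad w_i\in W,$$
where $u_0=u_s$ in the case of a cycle. A vertex $u\in U\setminus V(P)$ can be {\em inserted} into $P$ if there is a chain from $u_0$ to $u_s$ whose vertices in $U$ are exactly $u_0,\dots,u_s$ and $u$, in any order. Such a chain has two more vertices than $P$.

\section{Proof of Theorem \ref{main}}\label{sec2}

We first outline the induction step. A blue cycle $C$ of length $2n-2$ misses a set $A$ of $m$ vertices in one part and a set $B$ of $m$ vertices in the other. We show that any two vertices of $A$, and any two of $B$, have two common red neighbors on $C$. If $(A,B)$ has two disjoint red edges, then they lie in a red $C_6$, which grows into a red $C_{2m}$ by repeated insertion. If not, then $(A,B)$ is almost entirely blue, and this forces enough red edges between $A\cup B$ and $C$ to give a red $C_{2m}$ at once.

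The following lemma collects standard rerouting and counting arguments. For longest cycles they can be found in the paper of Kostochka, Luo and Zirlin \cite{KLZ}.

\begin{lemma}\label{ins}
Let $P=u_0w_1u_1\cdots w_su_s$ be a chain in $H(U,W)$, and suppose that $u\in U\setminus V(P)$ cannot be inserted into $P$. Let $t$ be the number of neighbors of $u$ on $P$, and put
$$S=\{u\}\cup\{u_i: 1\le i\le s,\ w_i\in N(u)\},$$
so that $|S|=t+1$.
\begin{itemize}
\item[(a)] Every vertex of $W\setminus V(P)$ has at most one neighbor in $S$.
\item[(b)] If $t=0$ and $u$ has a common neighbor with every $u_i$, then there is a vertex $w$ such that $N(u)\cap N(u_i)=\{w\}$ for all $i$.
\item[(c)] If $u$ has at least two common neighbors with every $u_i$, then $t\ge2$.
\item[(d)] If all vertices of $S$ have degree at least $\delta$, then
$$|W|\ge 2\delta-1+(t-1)(\delta-s-1).$$
If equality holds, then every vertex of $S\setminus\{u\}$ is adjacent to all of $w_1,\dots,w_s$.
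\end{itemize}
\end{lemma}

{\em Proof of Lemma \ref{ins}.} (a) Let $w\in W\setminus V(P)$. If $w$ is adjacent to $u$ and to $u_i\in S$, replace the edge $w_iu_i$ by the path $w_iuwu_i$. If $w$ is adjacent to $u_i,u_j\in S$ with $i<j$, take the chain
$$u_0\cdots w_i\ u\ w_ju_{j-1}\cdots u_i\ w\ u_j\cdots u_s,$$
whose middle segment runs backwards along $P$. Either way $u$ has been inserted.

(b) Let $1\le i\le s$, $w\in N(u)\cap N(u_{i-1})$ and $w'\in N(u)\cap N(u_i)$. Since $t=0$, neither $w$ nor $w'$ is on $P$. If $w\ne w'$, then replacing $w_i$ by $wuw'$ inserts $u$. So the two intersections are the same singleton, for every $i$.

(c) By (b), $t\ne0$. If $t=1$ and $S=\{u,u_i\}$, then $u$ and $u_i$ have a common neighbor other than $w_i$. It is not on $P$, contrary to (a).

(d) Outside $P$, the vertex $u$ has at least $\delta-t$ neighbors, and each other vertex of $S$ has at least $\delta-s$. These sets of neighbors are disjoint by (a). Thus
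$$|W|\ge s+(\delta-t)+t(\delta-s)=2\delta-1+(t-1)(\delta-s-1),$$
and the inequality is strict if some vertex of $S\setminus\{u\}$ has fewer than $s$ neighbors on $P$.
\q

A first consequence is a version for paths of Jackson's theorem \cite{Jackson}.

\begin{lemma}\label{path}
Suppose that in $H(U,W)$ every vertex of $U$ has degree at least $\delta$, and that $|U|\le\delta+1$ and $|W|\le2\delta-2$. Then any two vertices of $U$ are the ends of a path containing all of $U$.
\end{lemma}

{\em Proof of Lemma \ref{path}.} Any two vertices of $U$ have at least two common neighbors. Take a longest path $u_0w_1\cdots w_su_s$ with the given ends. If it misses a vertex of $U$, then $s\le |U|-2\le\delta-1$, and parts (c) and (d) of Lemma \ref{ins} give $|W|\ge2\delta-1$, a contradiction.
\q

The next lemma starts the induction. For large $m$ it is contained in the main result of \cite{BKLL}. We prove it in Section \ref{sec3}.

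\begin{lemma}\label{diag}
For $m\ge3$, every red/blue-edge-coloring of $K_{2m,2m-1}$ has a monochromatic $C_{2m}$.
\end{lemma}

{\em Proof of Theorem \ref{main}.} Only the upper bound remains, and by symmetry we may take $n\ge m$. Fix $m\ge5$ and use induction on $n$. The case $n=m$ follows from Lemma \ref{diag}. Let $n>m$ and put $k=n-1\ge m$. Suppose that some coloring of $G(X,Y)=K_{k+m,k+m}$ has no blue $C_{2k+2}$ and no red $C_{2m}$. By the induction hypothesis $br(C_{2k},C_{2m})\le k+m$, so there is a blue cycle
$$C=x_0y_1x_1\cdots y_kx_k,\qquad x_k=x_0.$$
Let $X_C=\{x_1,\dots,x_k\}\subseteq X$ and $Y_C=\{y_1,\dots,y_k\}\subseteq Y$. The sets $A=X\setminus X_C$ and $B=Y\setminus Y_C$ have $m$ vertices each. In the blue graph, no $a\in A$ can be inserted into $C$. Hence, writing
$$S(a)=\{a\}\cup\{x_i: 1\le i\le k,\ ay_i\text{ is blue}\},$$
we get from Lemma \ref{ins}(a) that
\begin{equation}\label{one}
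\text{for each $a\in A$, every vertex of $B$ has at most one blue neighbor in $S(a)$.}
\end{equation}

\begin{claim}\label{two}
Any two vertices of $A$ have at least two common red neighbors on $C$, and so do any two vertices of $B$.
\end{claim}

{\em Proof.} By symmetry it suffices to consider $A$. Suppose that the claim fails for $a,a'\in A$. Label $C$ so that each of $y_2,\dots,y_k$ has a blue edge to $a$ or $a'$. Then
$$Z=\{a,a',x_2,\dots,x_k\}\subseteq S(a)\cup S(a').$$
By (\ref{one}), every vertex of $B$ has at least $k-1$ red neighbors in $Z$. Also $|B|\le k$, and $|Z|=k+1\le2(k-1)-2$ because $k\ge5$. Lemma \ref{path} with $\delta=k-1$ shows that any two vertices of $B$ are the ends of a red path in $(B,Z)$ containing all of $B$. Since there is no red $C_{2m}$, each vertex of $X\setminus Z$ has at most one red neighbor in $B$.

This applies to $x_1$ and to a third vertex $a''\in A$. By the same argument with the direction of $C$ reversed, it also holds for $x_0$. As $m-3\ge2$, there are two vertices $b,b'\in B$ whose edges to $x_0$, $x_1$ and $a''$ are all blue. Replacing $y_1$ on $C$ by $ba''b'$ gives a blue $C_{2k+2}$, a contradiction.
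\q

{\em Case 1.} $(A,B)$ has two disjoint red edges $ab$ and $a'b'$, where $a,a'\in A$.

Consider a red path $P$ from $a$ to $a'$ in $(A,Y_C)$ and a red path $Q$ from $b$ to $b'$ in $(B,X_C)$. If $P\cup Q$ has $\ell$ vertices on $C$, then $P$, $Q$, $ab$ and $a'b'$ form a red $C_{2\ell+2}$. By Claim \ref{two}, we can have $\ell=2$. Choose $P$ and $Q$ with $\ell$ as large as possible subject to $\ell\le m-1$. There is no red $C_{2m}$, so $\ell\le m-2\le k-2$. Therefore there are distinct $i,j\in\{1,\dots,k\}$ such that none of $x_i,y_i,x_j,y_j$ lies on $P\cup Q$.

If some vertex of $A$ has blue edges to both $y_i$ and $y_j$, then by (\ref{one}) no vertex of $B$ has blue edges to both $x_i$ and $x_j$. So either every vertex of $A$ has a red neighbor in $\{y_i,y_j\}$, or every vertex of $B$ has a red neighbor in $\{x_i,x_j\}$. Assume the former; otherwise argue in the same way with $B$ and $Q$.

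The path $P$ has at most $\ell<m$ vertices in $A$, so it misses some $u\in A$. By the maximality of $\ell$, the vertex $u$ cannot be inserted into $P$ in the red subgraph of $(A,Y_C)$. Apply Lemma \ref{ins} in this subgraph. By Claim \ref{two} and part (c), the set $S\subseteq A$ has at least three vertices. Two of them have red edges to the same vertex of $\{y_i,y_j\}$, contrary to part (a).

\medskip

{\em Case 2.} $(A,B)$ does not have two disjoint red edges.

Then a single vertex meets all red edges of $(A,B)$. By symmetry, let it be $a_1\in A$, and put $A'=A\setminus\{a_1\}=\{a_2,\dots,a_m\}$. All edges of $(A',B)$ are blue. Since $(B,X_C)$ has no red $C_{2m}$, it has a blue edge. Label $C$ so that this edge is $bx_0$.

Suppose that $ay_i$ is blue for some $a\in A'$ and $1\le i\le m-1$. There is a blue path from $b$ to $a$ in $(A',B)$ with $2i$ vertices. Substituting it for the $2i-2$ inner vertices of the segment $x_0y_1\cdots y_i$ of $C$ gives a blue $C_{2k+2}$, which is impossible. The argument for $y_1$ applies equally to $y_k$, the other neighbor of $x_0$ on $C$. Thus all edges between $A'$ and the $m$-set $T=\{y_1,\dots,y_{m-1},y_k\}$ are red.

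By Claim \ref{two}, we can assign distinct common red neighbors to the pairs $\{a_m,a_1\}$ and $\{a_1,a_2\}$. At least $m-2$ vertices of $T$ remain, one for each pair $\{a_i,a_{i+1}\}$ with $2\le i\le m-1$. This gives a red $C_{2m}$ through $a_1,\dots,a_m$, a contradiction.
\q

\section{Proof of Lemma \ref{diag}}\label{sec3}

We use the following special case of a theorem of Kostochka, Luo and Zirlin \cite{KLZ}, which describes the extremal graphs for Jackson's theorem. To keep the paper self-contained, we derive it from Lemma \ref{ins}. The argument is a shortened form of theirs, with the same extremal choice.

\begin{lemma}[\cite{KLZ}]\label{ext}
Suppose that $H(U,W)$ has no $C_{2m}$, that $|U|=m\ge3$ and $|W|\le2m-1$, and that every vertex of $U$ has degree at least $m$. Then $|W|=2m-1$ and one of the following holds.
\begin{itemize}
\item[(i)] For some $m$-set $W'\subseteq W$, the graph $(U,W')$ is a perfect matching.
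\item[(ii)] There are partitions $U=U_1\cup U_2$ and $W=W_1\cup W_2\cup\{w\}$ such that, for $i=1,2$, we have $U_i\neq\emptyset$, $|W_i|=m-1$, and $N(u)=W_i\cup\{w\}$ for all $u\in U_i$.
\end{itemize}
\end{lemma}

{\em Proof of Lemma \ref{ext}.} Any two vertices $v,v'\in U$ have a common neighbor. If they have only one, say $w$, then
\begin{equation}\label{comp}
|W|=2m-1,\qquad |N(v)|=|N(v')|=m,\qquad N(v')=(W\setminus N(v))\cup\{w\}.
\end{equation}
The graph $H$ contains a $C_4$, since otherwise three vertices of $U$ would together have at least $3m-3>|W|$ neighbors. Among all longest cycles $P=u_0w_1\cdots w_su_s$ and all $u\in U\setminus V(P)$, choose a pair for which the number $t$ of neighbors of $u$ on $P$ is largest. Note that $s\le m-1$, and let $S$ be as in Lemma \ref{ins}.

\medskip

{\em Case 1.} $t\ge2$.

Lemma \ref{ins}(d) with $\delta=m$ shows that $|W|=2m-1$, that $s=m-1$, and that every vertex of $S\setminus\{u\}$ is adjacent to all of $w_1,\dots,w_s$. Take $u_i,u_j\in S$ with $1\le i<j\le s$. Then
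$$u_0\cdots w_i\ u\ w_j\cdots w_{i+1}\ u_j\cdots u_s,$$
with the middle segment running backwards along $P$, is another longest cycle. It misses $u_i$, which has $s$ neighbors on it. Hence $t=s$ and $S=U$. Each of the $m$ vertices of $W'=W\setminus V(P)$ has at most one neighbor in $U$ by Lemma \ref{ins}(a), while each vertex of $U$ has a neighbor in $W'$. So (i) holds.

\medskip

{\em Case 2.} $t\le1$.

Let $v$ be any vertex of $U\setminus V(P)$. It has at most one neighbor on $P$. Suppose that it has one, say $w_j$. By Lemma \ref{ins}(a), applied in both directions of $P$,
$$N(v)\cap N(u_{j-1})=N(v)\cap N(u_j)=\{w_j\}.$$
By (\ref{comp}), $u_{j-1}$ and $u_j$ have the same $m$ neighbors. One of these is not on $P$. It is not adjacent to $v$, and it can replace $w_j$.

Thus in any case $v$ has no neighbor on some longest cycle through $u_1,\dots,u_s$. Lemma \ref{ins}(b) gives a vertex $w(v)$ with $N(v)\cap N(u_i)=\{w(v)\}$ for all $i$. By (\ref{comp}), we have $|W|=2m-1$, all the $u_i$ have the same neighborhood $T$ of size $m$, and $N(v)=(W\setminus T)\cup\{w(v)\}$.

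Suppose that $w(v)\ne w(v')$ for some $v,v'\in U\setminus V(P)$. Since $s+1\le m$, there is a path from $w(v)$ to $w(v')$ through $u_1,\dots,u_s$ with all its other vertices in $T$. Together with $v'$, a vertex of $W\setminus T$, and $v$, it forms a cycle longer than $P$. So $w(v)$ does not depend on $v$, and (ii) holds.
\q

\noindent{\bf Lemma \ref{diag}} \ {\em For $m\ge3$, every red/blue-edge-coloring of $K_{2m,2m-1}$ has a monochromatic $C_{2m}$.}

\medskip

{\em Proof of Lemma \ref{diag}.} Let the parts be $X$ and $Y$, with $|X|=2m$ and $|Y|=2m-1$, and suppose that there is no monochromatic $C_{2m}$. Each vertex of $X$ has at least $m$ edges of one color. So we may assume that every vertex of some $m$-set $U\subseteq X$ has at least $m$ red edges. Apply Lemma \ref{ext} to the red subgraph of $(U,Y)$. Outcome (i) gives a blue $K_{m,m}$ minus a perfect matching, which contains $C_{2m}$ as $m\ge3$. Hence (ii) holds, with partitions $U=U_1\cup U_2$ and $Y=Y_1\cup Y_2\cup\{y\}$, say.

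No vertex $x\in X$ has both a red neighbor $z_1\in Y_1$ and a red neighbor $z_2\in Y_2$. Indeed, such an $x$ is not in $U$. Choose nonempty sets $U_i'\subseteq U_i$ with $|U_1'|+|U_2'|=m-1$. For $i=1,2$, take a red path from $y$ to $z_i$ in $(U_i',Y_i\cup\{y\})$ containing all of $U_i'$. These two paths and $x$ would form a red $C_{2m}$.

We can therefore partition $X$ into $X_1$ and $X_2$ so that all edges of $(X_1,Y_1)$ and $(X_2,Y_2)$ are blue. Say $|X_1|\ge m$. Each of the $m$ vertices of $Y\setminus Y_1$ has at most one blue neighbor in $X_1$, since otherwise it would lie on a blue $C_{2m}$ together with the $m-1$ vertices of $Y_1$. If $|X_1|\ge m+1$, then the red edges between $Y\setminus Y_1$ and any $m+1$ vertices of $X_1$ contain a $C_{2m}$ by Lemma \ref{ext}, because $m+1<2m-1$. Hence $|X_1|=|X_2|=m$.

The vertex $y$ has at least $m-1\ge2$ red neighbors in $X_1$. If all edges of $(X_1,Y_2)$ were red, there would be a red $C_{2m}$ on $X_1\cup Y_2\cup\{y\}$. So there is a blue edge $x_1y_2$ with $x_1\in X_1$ and $y_2\in Y_2$. By symmetry, there is a blue edge $x_2y_1$ with $x_2\in X_2$ and $y_1\in Y_1$. The blue path $x_1y_2x_2y_1$ and a path with $2m-2$ vertices from $y_1$ to $x_1$ in $(X_1,Y_1)$ now form a blue $C_{2m}$, a contradiction.
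\q

{\bf Remarks.} In the diagonal case, Lemma \ref{diag} gives slightly more than Theorem \ref{main}, since one part needs only $2m-1$ vertices. In the rest of the argument, the full hypothesis $m\ge5$ is needed only in Claim \ref{two}.

\end{document}
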